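\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small,sc]{titlesec}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\title{\textsc{A short proof of boundary regularity for a\\ tumor growth model with obstacle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a Hele-Shaw model for a tumor that travels in a direction $V$ and cannot enter a region $K$. Bevilacqua and Carducci proved that the free boundary is a $C^{1,\alpha}$ graph near every contact point at which $V$ points out of $K$. We give a short, self-contained proof. It rests on one maximum principle for finite differences of solutions to the oblique thin obstacle problem. This principle yields the $C^{1,\alpha}$ estimate for that problem. Since it requires only semicontinuity, it also yields the compactness needed to linearize, so no partial Harnack inequality is used. A single improvement of flatness lemma then applies at all free boundary points, on or off the obstacle.
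\end{abstract}

\tableofcontents

\section{Introduction}

A tumor whose cells are packed at maximal density can be described through its pressure. The tumor occupies the set where the pressure is positive, and its boundary moves by Darcy's law. Hele-Shaw problems of this kind arise as incompressible limits of porous medium models \cite{PQV}. Bevilacqua and Carducci \cite{BC} studied the corresponding traveling wave equation in the presence of an obstacle. Their main regularity theorem describes the free boundary where it meets the obstacle. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The free boundary problem}

Let $\B\subset\R^d$ be a smooth bounded open set, let $K\subset\overline\B$ be a compact set with smooth boundary and outer normal $\nu_K$, and let $V\in\R^d$. With $\Omega_u:=\{u>0\}$, the pressure $u\ge0$ solves
\begin{equation}\label{e:main}
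\left\{
\begin{aligned}
&\Delta u=0&&\text{in }\Omega_u,\\
&|\nabla u|^2=\nabla u\cdot V&&\text{on }(\pa\Omega_u\cap\B)\setminus K,\\
&|\nabla u|^2\ge\nabla u\cdot V&&\text{on }\pa\Omega_u\cap\B\cap K,\\
&u=0&&\text{in }K.
\end{aligned}
\right.
\end{equation}
We use the notion of solution of \cite[Definition 2.1]{BC}. Test functions are smooth, and touching is meant locally.

\begin{definition}[Viscosity solutions]
Set $F_V(p):=|p|^2-p\cdot V$. A continuous function $u:\B\to[0,\infty)$ is a viscosity solution of \eqref{e:main} if it vanishes on $K$, is harmonic in $\Omega_u$, and satisfies the following at each $x\in\pa\Omega_u\cap\B$:
\begin{itemize}
\item[\rm(V1)] if $x\notin K$ and $\varphi$ touches $u$ from below at $x$, then $F_V(\nabla\varphi(x))\le0$;
\item[\rm(V2)] if $\varphi^+$ touches $u$ from above at $x$, then $F_V(\nabla\varphi(x))\ge0$.
\end{itemize}
\end{definition}

The class of such problems is invariant under rigid motions, under the rescalings $u_{z,r}(x):=u(z+rx)/r$, and under division of $u$ and $V$ by the same positive number.

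\subsection{From the free boundary problem to the thin obstacle problem}

We write $x=(x',x_d)$, and for a set $E$ we put $E^+:=E\cap\{x_d>0\}$ and $E':=E\cap\{x_d=0\}$.

De Silva \cite{DS} proved the regularity of flat one-phase free boundaries by linearizing around a planar solution. Chang-Lara and Savin \cite{CLS} showed that, next to a fixed boundary, the linearized problem is the thin obstacle problem. For \eqref{e:main} one obtains its oblique version \cite{BC}:
\begin{equation}\label{e:thin}
\left\{
\begin{aligned}
&\Delta v=0&&\text{in }B_1^+,\\
&v\ge0,\quad \pa_Wv\le0&&\text{on }B_1',\\
&\pa_Wv=0&&\text{on }B_1'\cap\{v>0\}.
\end{aligned}
\right.
\end{equation}
Here $\pa_W:=W\cdot\nabla$ for a constant vector $W$ with $W_d>0$, and the boundary conditions hold in the viscosity sense (see Definition~\ref{d:relaxed}).

For $W=e_d$, the $C^{1,\alpha}$ estimate for \eqref{e:thin} is due to Caffarelli \cite{Caf}, whose proof is adapted to the oblique case in \cite{BC}. Fern\'andez-Real and Ros-Oton \cite{FR} treated the nonlocal form of the problem in the whole space. More recently, Spadaro \cite[Section 4]{Sp} obtained a local estimate in the setting of variational inequalities with nonsymmetric coefficients. We do not use any of these results.

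\subsection{Main results}

The first statement is \cite[Theorem 1.3]{BC}, with the range of exponents of \cite[Theorem 4.2]{BC}.

\begin{theorem}[Regularity at contact points]\label{t:main}
Let $u$ be a viscosity solution of \eqref{e:main}, and let $x_0\in\pa\Omega_u\cap K\cap\B$ satisfy $V\cdot\nu_K(x_0)>0$. Then $\pa\Omega_u$ is a $C^{1,\alpha}$ graph near $x_0$ for some $\alpha\in(0,1)$. More precisely, if $0<\delta<V\cdot\nu_K(x_0)/|V|$, then in a fixed neighborhood of $x_0$ this holds for all $\alpha\in(0,\alpha_0)$, where $\alpha_0=\alpha_0(d,\delta)$ is any exponent for which Theorem~\ref{t:thin} is true.
\end{theorem}

The second statement is \cite[Theorem 1.4]{BC}, which we also prove in full.

\begin{theorem}[Estimate for the oblique thin obstacle problem]\label{t:thin}
Given $\delta\in(0,1)$, there are $\alpha_0\in(0,1)$ and $C>0$, depending only on $d$ and $\delta$, with the following property. If $W_d\ge\delta|W|>0$, then every viscosity solution $v$ of \eqref{e:thin} satisfies
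\[
\|v\|_{C^{1,\alpha_0}(\overline{B_{1/2}^+})}\le C\|v\|_{L^\infty(B_1^+)}.
\]
\end{theorem}

The interior $\eps$-regularity result \cite[Theorem 3.2]{BC} is obtained along the way. The existence of solutions and the analyticity of flat free boundaries away from $K$, also treated in \cite{BC}, are separate matters that we neither use nor revisit.

\subsection{Difficulties and strategy of the proof}

As far as we know, \cite{BC} contains the only earlier proof of Theorem~\ref{t:main}. We keep its overall plan of linearizing around a plane, and we change the treatment of its three main difficulties.

\step{Regularity of the linearized problem.}
The proof of Theorem~\ref{t:thin} in \cite{BC} studies the trace of $\pa_Wv$. It uses the Bernstein technique, auxiliary Perron solutions, a penalization, almost everywhere boundary limits and oblique Schauder theory. We work only with tangential finite differences $w$ of $v$. Lemma~\ref{l:key} shows, with one explicit barrier, that
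\[
w\le A/x_d^2\qquad\text{improves to}\qquad w\le CA .
\]
For second differences the hypothesis is just the interior estimate for harmonic functions. Three applications of the lemma give semiconvexity, decay at the zeros of $v$, and the $C^{1,\alpha_0}$ bound.

For subharmonic functions, self-improving bounds of this type are classical; see Domar \cite{Dom}. The proof of the lemma uses the standard device of multiplying the variables \cite{CIL,IL}. Starting from semiconvexity is Caffarelli's idea \cite{Caf}, and the way we use it in Step~1 of Lemma~\ref{l:growth} comes from Caffarelli, Ros-Oton and Serra \cite[Section 2]{CRS}; see also \cite[Section 3]{FR}.

\step{Compactness.}
In \cite{DS,CLS,BC}, the linearizing sequences converge because of partial Harnack inequalities, and two of these are needed in \cite{BC}. We take instead the half-relaxed limits of Barles and Perthame \cite{BP}, which always exist. Their difference vanishes in $\{x_d>0\}$, so Lemma~\ref{l:key} with $A=0$ shows that it vanishes on $\{x_d=0\}$ as well.

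\step{Presence of the obstacle.}
In \cite{BC} the obstacle is flattened and the contact points are classified. Interior points and branching points get separate improvement of flatness lemmas, which are then joined by a projection argument. We approximate $u$ by planes whose slope is \emph{not} required to satisfy the free boundary condition. In the limit, the error in the slope becomes a constant $m$, possibly infinite, and the obstacle becomes an affine function. One lemma then covers all free boundary points. Similar unbounded parameters appear in \cite{DSV,Sp}. The initial flatness at a contact point follows, as in \cite{BC}, from a version of \cite[Lemma 11.17]{CS}, which we prove.

\medskip
Besides basic facts on harmonic functions (maximum principles, Harnack's inequality, interior estimates), we use only the classical boundary estimate for the Dirichlet problem \cite[Section 8.11]{GT}. It states that, if $\alpha\in(0,1)$ and $v$ is harmonic in $B_1^+$ and continuous up to $B_1'$, then
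\begin{equation}\label{e:dirichlet}
\|v\|_{C^{1,\alpha}(\overline{B_{1/2}^+})}\le C(d,\alpha)\big(\|v\|_{L^\infty(B_1^+)}+\|v(\cdot,0)\|_{C^{1,\alpha}(B_1')}\big).
\end{equation}
Unless stated otherwise, constants depend only on $d$, $\delta$ and the H\"older exponents.

\section{Flatness implies \texorpdfstring{$C^{1,\alpha}$}{C1,alpha}}\label{s:flat}

We say that $u$ is \emph{$(p,\eps)$-flat in $B_r(z)$} if
\[
\big(p\cdot(x-z)-\eps r\big)^+\le u(x)\le\big(p\cdot(x-z)+\eps r\big)^+\qquad\text{for }x\in B_r(z).
\]
This implies $|u-p\cdot(x-z)|\le\eps r$ on $\overline\Omega_u\cap B_r(z)$. In this section $\alpha\in(0,\alpha_0)$ is fixed, and $u$ is a viscosity solution of \eqref{e:main} in $B_1$ with obstacle $K=\{x_d\le g(x')\}$, where $g\in C^2(B_1')$. We assume that
\begin{equation}\label{e:W}
W:=\nabla F_V(e_d)=2e_d-V\qquad\text{satisfies}\qquad W_d\ge\delta|W|,\quad \tfrac12\le W_d\le2 .
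\end{equation}
Our goal is the following result.

\begin{theorem}[$\eps$-regularity]\label{t:eps}
There are $\overline\eps,C>0$ such that, if $u$ is $(e_d,\overline\eps)$-flat in $B_1$ and $|D^2g|\le\overline\eps$, then $\pa\Omega_u\cap B_{1/2}$ is a $C^{1,\alpha}$ graph in the direction $e_d$. Moreover, there is a continuous map $z\mapsto p_z$ on $\pa\Omega_u\cap B_{1/2}$ such that $u$ is $(p_z,Cr^\alpha)$-flat in $B_r(z)$ for all $r\le1/4$.
\end{theorem}

The choice $g\equiv-1$ removes the obstacle. After a rotation and a division by $V_d$, this case is \cite[Theorem 3.2]{BC}.

\subsection{Relaxed solutions of the linearized problem}

\begin{definition}[Relaxed solutions]\label{d:relaxed}
Let $U$ be relatively open in $\{x_d\ge0\}$. A relaxed solution of \eqref{e:thin} in $U$ is a pair of bounded functions $\uv\le\ov$ on $U$, respectively lower and upper semicontinuous, which equal the same harmonic function in $U^+$ and satisfy the following at each $x\in U'$:
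\begin{itemize}
\item[\rm(R1)] $\uv(x)\ge0$, and $\pa_W\varphi(x)\le0$ whenever $\varphi$ touches $\uv$ from below at $x$;
\item[\rm(R2)] if $\ov(x)>0$, then $\pa_W\varphi(x)\ge0$ whenever $\varphi$ touches $\ov$ from above at $x$.
\end{itemize}
If $\uv=\ov=v$, we call $v$ a viscosity solution, in agreement with \cite[Definition 5.2]{BC}.
\end{definition}

\begin{proposition}\label{p:relaxed}
If $W_d>0$, every relaxed solution satisfies $\uv=\ov$.
\end{proposition}

Proposition~\ref{p:relaxed} and Theorem~\ref{t:thin} are proved together in Section~\ref{s:thin}, which uses no result from Sections~\ref{s:flat} and~\ref{s:contact}.

\subsection{Improvement of flatness}

\begin{lemma}[Improvement of flatness]\label{l:iof}
There are $\eps_0,\eta\in(0,1)$ and $C_1>0$ with the following property. Suppose that $0\in\pa\Omega_u$ and that $u$ is $(p,\eps)$-flat in $B_1$, where
\[
0<\eps\le\eps_0,\qquad|p-e_d|\le\eps_0,\qquad|D^2g|\le\eps_0\eps .
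\]
Then $u$ is $(\widetilde p,\eta^\alpha\eps)$-flat in $B_\eta$ for some $\widetilde p$ with $|\widetilde p-p|\le C_1\eps$.
\end{lemma}

\begin{proof}
Take sequences $u_j,V_j,g_j,p_j,\eps_j$ as in the statement, with $\eps_j\to0$, $p_j\to e_d$ and $D^2g_j/\eps_j\to0$ uniformly. It suffices to prove the conclusion along a subsequence, with $\eta$ and $C_1$ independent of the sequences. We write $\Omega_j$ for the positivity sets and $K_j$ for the obstacles. We may assume that
\[
V_j\to V,\qquad F_{V_j}(p_j)/\eps_j\to m\in[-\infty,+\infty].
\]
The vector $W=2e_d-V$ satisfies \eqref{e:W}.

\step{Step 1. Half-relaxed limits.}
On $E_j:=\overline\Omega_j\cap B_1$ define
\[
v_j(x):=\frac{p_j\cdot x-u_j(x)}{\eps_j}.
\]
Then $|v_j|\le1$ and $v_j(0)=0$. By flatness there are $\sigma_j\to0$ such that $B_1\cap\{x_d>\sigma_j\}\subset\Omega_j$ and $E_j\subset\{x_d\ge-\sigma_j\}$. Since $v_j$ is harmonic in $\Omega_j$, we may assume that it converges locally uniformly in $B_1^+$ to a harmonic function $v$. For $x\in B_1^+\cup B_1'$ set
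\[
\uv(x):=\liminf_{j\to\infty,\ E_j\ni y\to x}v_j(y),\qquad
\ov(x):=\limsup_{j\to\infty,\ E_j\ni y\to x}v_j(y).
\]
These functions are respectively lower and upper semicontinuous, and both equal $v$ in $B_1^+$.

We will use the following remark twice. Let $\bar x\in B_1'$, $B_{2s}(\bar x)\subset B_1$ and $\sigma_j<s$, and let $P$ be increasing in $x_d$ in $B_{2s}(\bar x)$. Then
\begin{equation}\label{e:extend}
P\le u_j\ \text{ in }E_j\cap B_{2s}(\bar x)\qquad\Longrightarrow\qquad P\le u_j\ \text{ in }B_s(\bar x).
\end{equation}
Indeed, if $y\in B_s(\bar x)\setminus E_j$, the upward segment from $y$ to $(y',s)\in\Omega_j$ meets $\pa\Omega_j$ at some $y^*\in B_{2s}(\bar x)$. Hence $P(y)\le P(y^*)\le0=u_j(y)$.

\step{Step 2. The limit of the obstacles.}
Set $\psi_j(x'):=p_j\cdot(x',g_j(x'))/\eps_j$, so that $D^2\psi_j\to0$. On $\pa\Omega_j\cap B_1$ we have $u_j=0$ and $x_d\ge g_j(x')$. Hence $v_j\ge\psi_j$ there, with equality exactly on $K_j$. For large $j$ every vertical line through $B_{3/4}'$ meets $\pa\Omega_j\cap B_1$, so $\psi_j\le1$ in $B_{3/4}'$. Along a subsequence, one of two cases occurs.
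\begin{itemize}
\item $\psi_j(y_j)\ge-1$ for some $y_j\in B_{1/2}'$. Then $|\nabla\psi_j(y_j)|\le8+o(1)$, and we may assume that $\psi_j$ converges uniformly to an affine function $\psi=\psi(x')$.
\item $\psi_j<-1$ in $B_{1/2}'$. Then $\pa\Omega_j$ does not meet $K_j$ in $B_{1/2}$, and we set $\psi:=-1$.
\end{itemize}
In both cases $|\nabla\psi|\le8$ and $|\psi|\le9$ in $B_{1/2}$. Moreover, if $\pa\Omega_j\ni x_j\to\bar x\in B_{1/2}'$ and $v_j(x_j)\to a$, then
\begin{equation}\label{e:obstacle}
a\ge\psi(\bar x),\qquad\text{and if $a>\psi(\bar x)$ then $x_j\notin K_j$ for large $j$.}
\end{equation}

\step{Step 3. The boundary conditions.}
We claim that, for $\bar x\in B_{1/2}'$:
\begin{itemize}
\item[(a)] if $\varphi$ touches $\uv$ from below at $\bar x$, then $\uv(\bar x)\ge\psi(\bar x)$ and $\pa_W\varphi(\bar x)\le m$;
\item[(b)] if $\varphi$ touches $\ov$ from above at $\bar x$ and $\ov(\bar x)>\psi(\bar x)$, then $\pa_W\varphi(\bar x)\ge m$.
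\end{itemize}
In (a) we may assume that the touching is strict and that $\Delta\varphi>0$, in a small ball $\overline B_{2s}(\bar x)$. To arrange this, subtract $|x-\bar x|^2+\tau x_d-x_d^2/\tau$ from $\varphi$, and let $\tau\to0^+$ at the end. Along a subsequence, $v_j-\varphi$ then attains its minimum $c_j$ over $E_j\cap\overline B_{2s}(\bar x)$ at points $x_j\to\bar x$, with $v_j(x_j)\to\uv(\bar x)$. Since $v_j$ is harmonic in $\Omega_j$, we have $x_j\in\pa\Omega_j$ for large $j$. Thus $\uv(\bar x)\ge\psi(\bar x)$ by \eqref{e:obstacle}. Set
\[
P_j(x):=p_j\cdot x-\eps_j(\varphi(x)+c_j).
\]
Then $P_j^+$ touches $u_j$ from above at $x_j$, and (V2) gives
\[
0\le\frac{F_{V_j}(\nabla P_j(x_j))}{\eps_j}
=\frac{F_{V_j}(p_j)}{\eps_j}-(2p_j-V_j)\cdot\nabla\varphi(x_j)+\eps_j|\nabla\varphi(x_j)|^2
\longrightarrow m-\pa_W\varphi(\bar x).
\]
For (b) we add the same perturbation and take maxima instead of minima. Now $x_j\in\pa\Omega_j\setminus K_j$ by \eqref{e:obstacle}, and $P_j$ touches $u_j$ from below at $x_j$ by \eqref{e:extend}. So (V1) gives the opposite inequality.

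\step{Step 4. Regularity of the limit.}
For $\bar x\in B_{1/4}'$ let
\[
b(x):=400\big(|x'-\bar x'|^2+d\,x_d(2-x_d)\big).
\]
Then $\Delta b<0$, $b(\bar x)=0$, and $b\ge400|x-\bar x|^2$ in $\overline{B_{1/2}^+}$. In particular $b\ge25$ on the spherical part of the boundary, while $|\uv-\psi|$ and $|\ov-\psi|$ are at most $10$. Hence the minimum of $\uv-\psi+b$ and the maximum of $\ov-\psi-b$ over $\overline{B_{1/2}^+}$ are both attained on $B_{1/2}'$. Fix $\Lambda=\Lambda(d,\delta)$ such that $|\pa_W\psi|+|\pa_Wb|\le\Lambda$ on $B_{1/2}'$.

Applying (a) at the minimum point, we see that $m\ge-\Lambda$ and that the minimum is nonnegative. Evaluating at $\bar x$, which is arbitrary, gives $\uv\ge\psi$ on $B_{1/4}'$. There are now two cases.
\begin{itemize}
\item If $m>\Lambda$, then (b) forces $\ov\le\psi$ at the maximum point, so the maximum is nonpositive. Thus $\uv=\ov=\psi$ on $B_{1/4}'$, and \eqref{e:dirichlet} applies to $v$ in $B_{1/4}^+$.
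\item If $|m|\le\Lambda$, choose $\ell:=\psi+\kappa x_d$ with $\pa_W\ell=m$, so that $|\kappa|\le4\Lambda$. By (a) and (b), the pair $(\uv-\ell,\ov-\ell)$ is a relaxed solution in $B_{1/4}^+\cup B_{1/4}'$. Proposition~\ref{p:relaxed} and Theorem~\ref{t:thin} apply to it.
\end{itemize}
In both cases $\uv=\ov=:v$ in $\overline{B_{1/8}^+}$, with a bound in $C^{1,\alpha_0}$ that does not depend on the sequences. Also $v(0)=0$, because $v_j(0)=0$. Setting $\xi:=\nabla v(0)$, we obtain a constant $C_1$ such that
\[
|\xi|\le C_1,\qquad|v(x)-\xi\cdot x|\le C_1|x|^{1+\alpha_0}\quad\text{in }\overline{B_{1/8}^+}.
\]

\step{Step 5. Conclusion.}
Fix $\eta\le1/16$ with $C_1(2\eta)^{1+\alpha_0}<\eta^{1+\alpha}$. Since the two half-relaxed limits agree, $|v_j-\xi\cdot x|\le\eta^{1+\alpha}$ in $E_j\cap B_{2\eta}$ for large $j$. With $\widetilde p_j:=p_j-\eps_j\xi$, this reads
\[
|u_j-\widetilde p_j\cdot x|\le\eps_j\eta^{1+\alpha}\qquad\text{in }E_j\cap B_{2\eta}.
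\]
By \eqref{e:extend}, and since $u_j=0$ outside $E_j$, the function $u_j$ is $(\widetilde p_j,\eta^\alpha\eps_j)$-flat in $B_\eta$.
\end{proof}

\subsection{Proof of the \texorpdfstring{$\eps$}{epsilon}-regularity theorem}

\begin{proof}[Proof of Theorem~\ref{t:eps}]
Take a small $\eps_1\le\eps_0$ with $C_1\eps_1/(1-\eta^\alpha)\le\eps_0$, and set $\overline\eps:=\eps_0\eps_1/8$ and $r_j:=\eta^j/4$. Let $z\in\pa\Omega_u\cap B_{3/4}$. Since $|z_d|\le\overline\eps$, the function $u$ is $(e_d,\eps_1)$-flat in $B_{r_0}(z)$. The function describing the obstacle of $u_{z,r_j}$ has Hessian bounded by $r_j\overline\eps\le\eps_0\eps_1\eta^{j\alpha}$. We can therefore iterate Lemma~\ref{l:iof}, starting from $p^0:=e_d$. We find vectors $p^j$ such that
\[
u\text{ is }(p^j,\eps_1\eta^{j\alpha})\text{-flat in }B_{r_j}(z),\qquad|p^{j+1}-p^j|\le C_1\eps_1\eta^{j\alpha}.
\]
The choice of $\eps_1$ keeps $|p^j-e_d|\le\eps_0$ at each step. Let $p_z:=\lim_jp^j$. If $\eps_1$ is small enough, then
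\begin{equation}\label{e:rate}
|p_z-e_d|\le\tfrac1{10},\qquad u\text{ is }\big(p_z,\tfrac1{10}r^\alpha\big)\text{-flat in }B_r(z)\quad\text{for all }r\le\tfrac14 .
\end{equation}

Now let $y,z\in\pa\Omega_u\cap B_{3/4}$ with $0<r:=|y-z|<1/16$. By \eqref{e:rate},
\[
|p_z\cdot(y-z)|\le r^{1+\alpha}/10,\qquad\text{and hence}\qquad|y_d-z_d|\le r/5 .
\]
Recall that $\pa\Omega_u\cap B_1\subset\{|x_d|\le\overline\eps\}$. It follows that each vertical line through $B_{1/2}'$ meets $\pa\Omega_u\cap B_1$ exactly once, at a height $\gamma(x')$. The function $\gamma$ is Lipschitz and differentiable, with $\nabla\gamma(z')=-p_z'/(p_z\cdot e_d)$.

By \eqref{e:rate} again, the ball $B_r(z+2re_d)$ lies in $\Omega_u$. On this ball both $p_z\cdot(x-z)$ and $p_y\cdot(x-y)$ differ from $u$ by at most $Cr^{1+\alpha}$. Therefore $|p_y-p_z|\le Cr^\alpha$, and $\gamma\in C^{1,\alpha}$.
\end{proof}

\section{Boundary regularity at contact points}\label{s:contact}

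To deduce Theorem~\ref{t:main} from Theorem~\ref{t:eps}, we only need flatness at small scales.

\subsection{Contact points are flat}

\begin{proposition}\label{p:contact}
Let $u$ be a viscosity solution of \eqref{e:main} with $0\in\pa\Omega_u\cap K\cap\B$, $\nu_K(0)=e_d$ and $V_d>0$. There is $\beta\ge V_d$ such that, for every $\eps>0$, the function $u$ is $(\beta e_d,\eps)$-flat in $B_r$ for all small $r$.
\end{proposition}

\begin{proof}
Write $u_r:=u_{0,r}$. For $\sigma\in(0,1)$, let $G_\sigma$ be the radial harmonic function in $\R^d\setminus\{0\}$ equal to $1$ on $\pa B_\sigma$ and to $0$ on $\pa B_1$. If $c_\sigma>0$ denotes the value of $|\nabla G_\sigma|$ on $\pa B_1$, then $G_\sigma(x)\ge c_\sigma(1-|x|)$.

\step{Step 1. The upper bound.}
Choose $R>0$ with $B_R(-Re_d)\subset K$ and $\overline B_{2R}(-Re_d)\subset\B$. Let $H$ be the function that is radial about $-Re_d$, harmonic away from that point, and satisfies $H(0)=0$, $\nabla H(0)=e_d$. Then $H>0$ and $|\nabla H|\le1$ outside $\overline B_R(-Re_d)$.

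The function $u$ is subharmonic, being continuous, nonnegative, and harmonic where positive. It is therefore bounded by a multiple of $H$ in the annulus between the two balls, and
\[
\beta:=\limsup_{x\to0,\ H(x)>0}\frac{u(x)}{H(x)}\in[0,\infty).
\]
For every $t>\beta$, the function $(tH)^+$ touches $u$ from above at $0$, so $t^2\ge tV_d$ by (V2). Hence $\beta\ge V_d$. Moreover, as $r\to0$, there are $\beta_r\to\beta$ such that
\begin{equation}\label{e:upper}
u_r\le\beta_rH_r^+\quad\text{in }B_3,\qquad\text{where }H_r(x):=H(rx)/r\to x_d\text{ uniformly in }B_3.
\end{equation}
This gives the upper flatness bound. For the lower one it suffices to prove that $u_r\to\beta x_d$ locally uniformly in $B_3^+$.

\step{Step 2. The $u_r$ are locally equi-Lipschitz in $B_3^+$.}
Let $x$ range in a compact subset of $B_3^+$. There is $s_0>0$ such that, for small $r$, the ball $B_{s_0}(x)$ lies in $B_3$ and misses the rescaled obstacle. Suppose that $u_r(x)>0$, and let $s\le s_0$ be the largest radius for which $u_r>0$ in $B_s(x)$. Then $|\nabla u_r(x)|\le d\,u_r(x)/s$.

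If $s=s_0$, this is bounded by \eqref{e:upper}. If $s<s_0$, then $\pa B_s(x)$ contains a free boundary point $y$ off the obstacle. By Harnack's inequality and the maximum principle, $c\,u_r(x)G_{1/2}((\cdot-x)/s)$ touches $u_r$ from below at $y$, for some $c=c(d)>0$. Then (V1) gives $c\,c_{1/2}\,u_r(x)/s\le|V|$. In both cases $|\nabla u_r(x)|$ is bounded independently of $r$.

\step{Step 3. Identification of the limit.}
Let $u_*$ be a locally uniform limit of $u_r$ in $B_3^+$ along a sequence $r\to0$. It is subharmonic, and $u_*\le\beta x_d$. By the strong maximum principle, it is enough to show that $u_*(e_d)=\beta$.

If not, there are $\sigma\in(0,1/4)$ and $\mu>0$ such that, for all small $r$ in the sequence,
\[
w_r:=\beta_rH_r-u_r\ge\mu\qquad\text{in }B_{2\sigma}(e_d).
\]
Fix such an $r$. The function $w_r$ is nonnegative and superharmonic in $B_3\cap\{H_r>0\}$. Let $y$ be a point of the sphere $\{H_r=0\}$ close to $0$, and let $n$ be the outer normal there. Then $B_1(y+n)\subset B_3\cap\{H_r>0\}$ and $B_\sigma(y+n)\subset B_{2\sigma}(e_d)$. Comparison with $\mu G_\sigma(\cdot-y-n)$ gives
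\[
w_r(y+tn)\ge\mu c_\sigma t\ge\mu c_\sigma H_r(y+tn)\qquad\text{for }0<t<1-\sigma .
\]
The points $y+tn$ cover $\{H_r>0\}$ near $0$. By the definition of $\beta$ we get $\beta\le\beta_r-\mu c_\sigma$, which is false for small $r$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $x_0=0$ and $\nu_K(0)=e_d$. Dividing $u$ and $V$ by the number $\beta$ of Proposition~\ref{p:contact}, we reduce to $\beta=1$ and $0<V_d\le1$. Then $W=2e_d-V$ satisfies $V_d\le1\le W_d<2$ and $|W'|=|V'|$. Consequently $W_d/|W|\ge V_d/|V|>\delta$, and \eqref{e:W} holds with strict inequalities.

The obstacle of $u_{0,r}$ is, in $B_1$, the subgraph of a function with Hessian $O(r)$. Given $\alpha<\alpha_0$, Theorem~\ref{t:eps} therefore applies to $u_{0,r}$ for small $r$. Thus $\pa\Omega_u$ is a $C^{1,\alpha}$ graph near $0$.

It remains to make the neighborhood independent of $\alpha$. Apply the above with one fixed exponent. Then $p_z\to p_0=e_d$ as $z\to0$. For $z\in\pa\Omega_u$ in a fixed neighborhood of $0$, condition \eqref{e:W} is preserved by the small rotation and the division by $|p_z|$ that turn $p_z$ into $e_d$. Theorem~\ref{t:eps} then applies to sufficiently small rescalings at $z$, with any $\alpha<\alpha_0$. A covering argument completes the proof.
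\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} regularity for the oblique thin obstacle problem}\label{s:thin}

Here we prove Proposition~\ref{p:relaxed} and Theorem~\ref{t:thin}. Let $a:=W'/W_d$, so that $|a|\le1/\delta$. The shear $x\mapsto(x'-x_da,x_d)$ fixes $\{x_d=0\}$ pointwise. It turns $\pa_W$ into $W_d\,\pa_d$, and it turns $\Delta$ into the constant coefficient elliptic operator
\[
L:=\Delta_{x'}+(\pa_d-a\cdot\nabla_{x'})^2 .
\]
We work in these coordinates, in the cylinders $Q_r:=\{|x'|<r,\ 0\le x_d<r\}$. Both statements are local and invariant under multiplication by positive constants. So we may assume that $(\uv,\ov)$ is a relaxed solution in $Q_1$, for $L$ and the direction $e_d$, with $|\uv|,|\ov|\le1$. The interior estimates for $v:=\uv=\ov$ in $Q_1^+$ give
\begin{equation}\label{e:interior}
|D^2v|\le C/x_d^2\qquad\text{in }Q_{3/4}^+ .
\end{equation}
A vector $h$ is called \emph{tangential} if $h\cdot e_d=0$.

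\subsection{A maximum principle for finite differences}

\begin{lemma}\label{l:key}
Let $h_1,\dots,h_n,k_1,\dots,k_n$ be tangential vectors such that $\overline Q_r+h_i$ and $\overline Q_r+k_i$ lie in $Q_1$. Let $\lambda\in\R$ and $A\ge0$, and set
\[
w(x):=\sum_{i=1}^n\big(\ov(x+h_i)-\uv(x+k_i)\big)-\lambda .
\]
Suppose that
\begin{itemize}
\item[\rm(i)] $w\le A\,r^2/x_d^2$ in $Q_r^+$;
\item[\rm(ii)] if $x\in B_r'$ and $w(x)>0$, then $\ov(x+h_i)>0$ for every $i$.
\end{itemize}
Then $w\le C_0A$ in $Q_{r/2}$, where $C_0=C_0(d,\delta)\ge1$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$; only the values of $\uv$ and $\ov$ on the translated cylinders play a role. We may also assume that $A>0$.

\step{Step 1. The barrier.}
Let $\rho:=1-|x'|^2$ and $N\ge2$. On $T:=\{|x'|<1,\ 0\le Nx_d\le\rho\}$ define
\[
\varphi:=AN^2\left(\frac3{\rho^2}-\frac{Nx_d}{\rho^3}-\frac{N^2x_d^2}{\rho^4}\right).
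\]
The derivative $\pa_{dd}$ of the bracket is $-2N^2\rho^{-4}$. Since $Nx_d\le\rho\le1$, all its other second derivatives are bounded by $C(d)N\rho^{-4}$. We can thus fix $N=N(d,\delta)$ so that
\[
L\varphi<0,\qquad\pa_d\varphi<0,\qquad AN^2\rho^{-2}\le\varphi\le3AN^2\rho^{-2}\qquad\text{in }T.
\]
By (i), $w\le AN^2\rho^{-2}$ at the points of $Q_1$ where $Nx_d\ge\rho$. So it is enough to prove that $w\le\varphi$ in $T$; the lemma then follows with $C_0=6N^2$.

\step{Step 2. Comparison.}
Suppose that $\mu:=\sup_T(w-\varphi)>0$. For $j\in\mathbb N$, maximize
\[
\Phi_j:=\sum_{i}\big(\ov(y_i+h_i)-\uv(z_i+k_i)\big)-\lambda-\varphi(x)-j\sum_i\big(|y_i-x|^2+|z_i-x|^2\big)
\]
over $x\in T$ and $y_i,z_i\in\overline Q_1$. The maximum is attained, because $\Phi_j$ is upper semicontinuous, $\uv$ and $\ov$ are bounded, and $\varphi\to\infty$ as $\rho\to0$. It is at least $\mu$.

Along a subsequence $j\to\infty$, the maximizing points $x,y_i,z_i$ all converge to a single point $\bar x\in T$. Upper semicontinuity gives
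\[
\mu\le\limsup_j\max\Phi_j\le w(\bar x)-\varphi(\bar x)\le\mu .
\]
Since $\max\Phi_j\ge\mu$ for all $j$ and each term is upper semicontinuous, this forces $\ov(y_i+h_i)\to\ov(\bar x+h_i)$. It also gives $w(\bar x)>\varphi(\bar x)>0$, so $N\bar x_d<\rho(\bar x)$ by Step~1.

Fix $j$ so large that all the maximizing points lie in $T\cap\{Nx_d<\rho\}$, and that $\ov(y_i+h_i)>0$ whenever $y_i\in B_1'$. The second requirement follows from (ii) if $\bar x_d=0$, and is vacuous otherwise. There are three cases.
\begin{itemize}
\item If $x_d=0$, then $\pa\Phi_j/\pa x_d=-\pa_d\varphi(x)+2j\sum_i(y_i+z_i)\cdot e_d>0$. This contradicts maximality.
\item Suppose that $x_d>0$ and some $y_i$ lies in $B_1'$. Up to a constant, $j|\cdot-x|^2$ touches $\ov(\cdot+h_i)$ from above at $y_i$. Its derivative in the direction $e_d$ is $-2jx_d<0$ there, which contradicts (R2). If instead some $z_i$ lies in $B_1'$, the test function $-j|\cdot-x|^2$ contradicts (R1) in the same way.
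\item If all the points lie in $\{x_d>0\}$, translate them all by the same small vector $\zeta$. The penalty does not change. As a function of $\zeta$, $\Phi_j$ is smooth and has a local maximum at $0$, where $L\Phi_j=-L\varphi(x)>0$. This is impossible.\qedhere
\end{itemize}
\end{proof}

\subsection{Continuity and semiconvexity}

The next lemma contains Proposition~\ref{p:relaxed}.

\begin{lemma}\label{l:convex}
We have $\uv=\ov=:v$. There is $C_2>0$ such that $v+C_2|x'|^2$ is convex in $x'$ in $Q_{1/4}$. In particular, $v$ is $C$-Lipschitz in $x'$ in $Q_{1/8}$.
\end{lemma}

\begin{proof}
For a tangential $h$ with $|h|\le1/4$, let
\[
w(x):=2\ov(x)-\uv(x+h)-\uv(x-h).
\]
We apply Lemma~\ref{l:key} with $r=1/2$. Condition (i) holds with $A=C|h|^2$ by \eqref{e:interior}. Condition (ii) holds because $\uv\ge0$ on $B_1'$. Hence $w\le2C_2|h|^2$ in $Q_{1/4}$ for some $C_2>0$.

Taking $h=0$ gives $\uv=\ov$ in $Q_{1/4}$, and the same argument works around every point of $B_1'$. So $v$ is continuous. Taking general $h$ gives midpoint convexity, and thus convexity. The Lipschitz bound is the usual one for bounded convex functions.
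\end{proof}

\subsection{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates}

\begin{lemma}[Growth at the zeros of $v$]\label{l:growth}
There are $\alpha_0\in(0,1)$ and $C_3>0$ such that, if $z\in B_{1/16}'$ and $v(z)=0$, then $v(z+h)\le C_3|h|^{1+\alpha_0}$ for every tangential $h$ with $|h|<1/16$.
\end{lemma}

\begin{proof}
Translate $z$ to the origin. For $r\le1/16$, let $M(r)$ be the Lipschitz constant of $v$ with respect to $x'$ in $Q_r$. By Lemma~\ref{l:convex}, $M(1/16)\le C$. We will find $c=c(d,\delta)\in(0,1)$ such that
\begin{equation}\label{e:decay}
M(r/4)\le(1-c/2)\,M,\qquad\text{where }M:=M(r)+8C_2r .
\end{equation}
Iterating \eqref{e:decay} gives $M(r)\le Cr^{\alpha_0}$ for any $\alpha_0\in(0,1)$ with $4^{-\alpha_0}>1-c/2$, which proves the lemma.

Fix a tangential unit vector $e$ and $s\in(0,r/4)$, and set
\[
q(x):=\frac{v(x+se)-v(x)}s .
\]
Then $q\le M$ in $Q_{3r/4}$. For \eqref{e:decay} it suffices to show that $q\le(1-c/2)M$ in $Q_{r/4}$.

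\step{Step 1. A gain on a disc.}
Let $x\in B_{r/4}'(-re/2)$ and $y:=(1-2s/r)x$. On $B_r'$ the function $v+C_2|x|^2$ is convex, nonnegative, and zero at the origin. It is therefore nondecreasing along rays, and
\[
v(y)-v(x)\le C_2(|x|^2-|y|^2)\le4C_2rs .
\]
Moreover $|x+se-y|=s\,|e+2x/r|\le s/2$, so $v(x+se)-v(y)\le M(r)s/2$. Adding the two inequalities gives $q(x)\le M/2$.

\step{Step 2. A gain in the whole of $Q_{r/4}$.}
Fix $\tau>0$ by $8C_0\tau^2=1$. The function $M-q$ is continuous and nonnegative in $Q_{3r/4}$, solves $L(M-q)=0$ in $Q_{3r/4}^+$, and is at least $M/2$ on the disc of Step~1. In the variables $X:=4(x+re/2)/r\in Q_1$, the maximum principle gives
\[
M-q\ge\tfrac M2\big(1-|X'|^2-C\,X_d(2-X_d)\big),
\]
where $C\ge1$ is so large that the right-hand side is a subsolution. Thus $M-q\ge M/4$ at $X=e_d/(4C)$. By Harnack's inequality there is $c=c(d,\delta)\in(0,1)$ such that
\[
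M-q\ge cM\qquad\text{in }Q_{r/2}\cap\{x_d\ge\tau r\}.
\]
Now consider
\[
w(x):=v(x+se)-v(x)-(1-c)Ms .
\]
In $Q_{r/2}$ we have $w\le cMs$, and $w\le0$ where $x_d\ge\tau r$. So condition (i) of Lemma~\ref{l:key} holds in $Q_{r/2}$ with $A=4\tau^2cMs$. Condition (ii) holds because $w(x)>0$ implies $v(x+se)>v(x)\ge0$ on $B_{r/2}'$. Hence $w\le4C_0\tau^2cMs=cMs/2$ in $Q_{r/4}$, that is, $q\le(1-c/2)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
For a tangential $h$ with $|h|<1/32$, let
\[
w(x):=v(x+h)+v(x-h)-2v(x)-C_3|2h|^{1+\alpha_0}.
\]
If $x\in B_{1/32}'$ and one of the values $v(x\pm h)$ is zero, then $w(x)\le0$ by Lemma~\ref{l:growth}. This is condition (ii) of Lemma~\ref{l:key} with $r=1/32$. Condition (i) holds with $A=C|h|^2$ by \eqref{e:interior}. Hence $w\le C|h|^2$ in $Q_{1/64}$.

Let $f$ be the convex function $v+C_2|x|^2$ on $B_{1/4}'$, and let $\xi$ be a subgradient of $f$ at $x\in B_{1/64}'$. Then
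\[
0\le f(x+h)-f(x)-\xi\cdot h\le f(x+h)+f(x-h)-2f(x)\le C|h|^{1+\alpha_0}.
\]
Thus $\|v(\cdot,0)\|_{C^{1,\alpha_0}(B_{1/64}')}\le C$.

We return to the original coordinates and apply this bound, at a fixed small scale, around each point of $B_{3/4}'$. It shows that the trace of a solution of \eqref{e:thin} is bounded in $C^{1,\alpha_0}(B_{3/4}')$ by $C\|v\|_{L^\infty(B_1^+)}$. The theorem follows from \eqref{e:dirichlet}, the interior estimates and a covering argument.
\end{proof}

\end{document}
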